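\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\QED}
\def\QED{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Uniform logarithmic diameter: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert and Babai proved that, for $p$ an odd prime, all connected Cayley
graphs of $C_2\wr C_p$ have diameter at most $20(p-1)$. We obtain the bound
$8p$ in a few lines, by choosing a basis of a vector space and sorting it.
No representation theory is needed.
\end{abstract}

Suppose that $X$ generates the finite group $G$. The \emph{length} of
$g\in G$ is the least number of factors from $X\cup X^{-1}$ whose product is
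$g$. The greatest length of an element is the diameter $\diam(G,X)$ of the
undirected Cayley graph. As in \cite{ab}, the \emph{worst diameter} of $G$ is
\begin{equation*}
\diam_{\max}(G)=\max_{\langle X\rangle=G}\diam(G,X).
\end{equation*}

Can an infinite family of finite groups with boundedly many generators have
worst diameter $O(\log|G|)$? This question of Lubotzky \cite{lubo} was
settled by Ab\'ert and Babai \cite{ab}. Their examples are the wreath
products $W_p=C_2\wr C_p$, which have two generators and order $p2^p$; they
showed that $\diam_{\max}(W_p)\le 20(p-1)$ for every odd prime $p$.

Earlier, Dinai \cite{dinai}, building on Gamburd and Shahshahani \cite{gs},
had found a polylogarithmic bound for $SL_2(\Z/p^n\Z)$ with $p$ fixed. More
recently, Eberhard, Maini, Sabatini and Tracey \cite[Theorem 1.2]{emst} gave
a bound for all solvable groups, which for $W_p$ is of order $p^3$.
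Bayasgalan \cite{bay} showed that the worst diameter can be sublogarithmic
when the number of generators is allowed to grow.

Our purpose is to give a simpler proof of the Ab\'ert--Babai theorem.

\begin{theorem}\label{thm:main}
For every prime $p$ we have $\diam_{\max}(W_p)<8p$.
\end{theorem}

As $8p\le 20(p-1)$ for all primes, this contains their result.

The proof in \cite{ab} (we refer to the arXiv version) factors out the
center, normalizes one generator by an automorphism, and forms its
commutators with the other generators. Horner's scheme is then applied to
each commutator separately. The degrees of the polynomials involved must
therefore have a small sum, and this is arranged by decomposing the base
group into inequivalent simple modules. Schreier's lemma restores the center.

We keep from \cite{ab} the commutators with one fixed generator, and the
cancellation behind Horner's scheme, which is also familiar from normal forms
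in lamplighter groups \cite{ct}. The difference is that we treat all the
commutators in a single pass. Then any basis made of their conjugates will
do, and none of the other steps is needed.

\bigskip

From now on $W=W_p$, and $U\vartriangleleft W$ is the base group. Thus $U$ is
a vector space of dimension $p$ over $\F_2$, written multiplicatively, and
$W/U$ is cyclic of order $p$. In particular, $U$ contains every commutator
$[g,h]=g^{-1}h^{-1}gh$.

Let $X$ be any generating set of $W$, and pick $a\in X\setminus U$. Put
\begin{equation*}
S=\left\{a^i[a,x]a^{-i}\mid x\in X,\ 0\le i<p\right\}\subseteq U,
\qquad V=\langle S\rangle .
\end{equation*}

\begin{lemma}\label{lem:sort}
Every $v\in V$ has length at most $6p$.
\end{lemma}

\begin{proof}
We may assume $v\ne1$. The spanning set $S$ contains a basis of $V$, so $v$
is a product of $m\le p$ elements $a^{i_k}[a,x_k]a^{-i_k}$ of $S$. These
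commute, so we can sort them to have $0\le i_1\le\dots\le i_m<p$. Then
\begin{equation*}
v=a^{i_1}\,[a,x_1]\,a^{i_2-i_1}\,[a,x_2]\cdots
  a^{i_m-i_{m-1}}\,[a,x_m]\,a^{-i_m},
\end{equation*}
and this word has $4m+2i_m\le 6p$ letters.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p$ is prime and $a\notin U$, every element of $W$ has the form $a^iu$
with $0\le i<p$ and $u\in U$. As $u$ commutes with $[a,x]$, the set $S$
consists of all the conjugates of the elements $[a,x]$. Hence $V$ is normal
in $W$.

Modulo $V$, the element $a$ commutes with every $x\in X$, so it is central.
Since $W=\langle a\rangle U$ and $U$ is abelian, $W/V$ is abelian. But
$C_2\wr C_p$ is generated by an element of order $2$ and an element of order
$p$, so $|W/V|\le 2p$.

A connected graph on at most $2p$ vertices has diameter less than $2p$.
Therefore each coset of $V$ contains an element of length less than $2p$. By
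Lemma~\ref{lem:sort}, each element of $W$ has length less than $2p+6p$.
\end{proof}

\bigskip

\noindent\textbf{Remark.} The extension to $C_q\wr C_p$ noted in \cite{ab}
comes with an explicit constant. For any primes $q$ and $p$,
\begin{equation*}
\diam_{\max}(C_q\wr C_p)<(3q+2)p .
\end{equation*}
Indeed, over $\F_q$ the commutators in Lemma~\ref{lem:sort} acquire exponents
of absolute value at most $q/2$, so $6p$ becomes $2qp+2p$. The index of $V$
is now at most $qp$, and nothing else changes.

\bigskip

One may also ask how small the constant in Theorem~\ref{thm:main} can be. It
is at least $2$. With the two standard generators, a word for the all-ones
vector of $U$ must switch each of the $p$ coordinates, and its shifts must
trace a closed walk through all $p$ positions. So it has at least $2p$
letters.

We close with a second, independent argument, which gives the constant $3$
and applies to many more groups. It combines the choice of a basis with two
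known devices. One is to read words off Euler trails in a coset graph, as is
done for free solvable groups in \cite{dls,mruv}. The other is to correct
parities by doubling edges, as in the Chinese postman problem \cite{ej}.

\begin{theorem}\label{thm:euler}
If a finite group $G$ has an elementary abelian subgroup $A$ of order $2^d$
and index $n$, then
\begin{equation*}
\diam_{\max}(G)\le d+2(n-1).
\end{equation*}
\end{theorem}

\begin{proof}
Let $X$ generate $G$. Form the connected multigraph on the right cosets of
$A$ that has an edge $e=(P,x)$ from $P$ to $Px$ for each coset $P$ and each
$x\in X$; loops are allowed. A walk spells a word, in which $e$ contributes
$x$ or $x^{-1}$ according to the direction in which it is crossed. We call
the resulting element of $G$ the value of the walk.

Fix a spanning tree $T$, and let $t_P\in P$ be the value of the path in $T$
from $A$ to $P$. To the edge $e=(P,x)$ attach the Schreier generator
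$s(e)=t_P\,x\,t_{Px}^{-1}\in A$. It is its own inverse, and it equals $1$ if
$e$ lies in $T$. By telescoping, a walk from $A$ to $Q$ along the edges
$e_1,\dots,e_k$ has value
\begin{equation}\label{eq:value}
s(e_1)\cdots s(e_k)\,t_Q .
\end{equation}

Now let $g\in G$ and $Q=Ag$. Some walk from $A$ to $Q$ has value $g$, so
$gt_Q^{-1}$ lies in the $\F_2$-span of the $s(e)$. Choosing a basis among
them, we get
\begin{equation*}
gt_Q^{-1}=\prod_{e\in E}s(e),
\end{equation*}
where $E$ is a set of at most $d$ edges outside $T$.

We turn $T\cup E$ into a graph with an Euler trail from $A$ to $Q$. It is
already connected, so we need only make all degrees even, except that those
of $A$ and $Q$ must be odd when $A\ne Q$. The number of vertices of the wrong
parity is even. Pair them up, join each pair by its path in $T$, and double
the edges that lie on an odd number of these paths. This changes the parity
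at exactly the required vertices.

The resulting Euler trail crosses each edge of $E$ once, each edge of $T$
once or twice, and no other edge. It has at most $d+2(n-1)$ steps, and by
\eqref{eq:value} its value is $g$.
\end{proof}

\bigskip

Taking $A$ to be the base group, we find that
$\diam_{\max}(C_2\wr H)\le 3|H|-2$ for the regular wreath product with any
finite group $H$. In particular,
\begin{equation*}
2p\le\diam_{\max}(W_p)\le 3p-2 .
\end{equation*}

\end{document}
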